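# Finite-sample coverage of dependence-robust capture-recapture intervals under arbitrary heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Van Baelen, Plettinckx and Crawford proposed a test inversion bootstrap (TIB) interval for the size of a hidden population, given bounds on the odds ratios between pairs of capture samples. Their coverage theorem is a limit over infinitely many repetitions of the survey. It assumes Poisson counts, a fixed number of samples and a compact parameter space. We prove that the same interval, unmodified, attains its nominal level in a single survey, with no error term. The population may be Poisson, or it may be a fixed set of independent units, each with its own arbitrary capture probabilities. The only requirement is that the expected pairwise counts exceed $C\log^3(2\omega)$, where $\omega$ is the number of restricted pairs and $C$ depends only on the two levels of the test. The order of this requirement is optimal. The proof shows that the underlying two-step test is conservative by a margin that depends on neither the dimension nor the covariance, and that heterogeneity preserves this margin.

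**Statement of Significance.** A capture-recapture study is usually run once, on people who differ widely in their chances of being captured. The existing guarantee for the TIB interval allows for neither fact. This paper gives a guarantee that allows for both, and determines, up to a constant factor, how large the overlap counts must be.

## 1 Introduction

Capture-recapture (CRC) surveys estimate the size of a population from the overlaps among $k$ incomplete samples. The number of units missed by all samples is identified only through assumptions about dependence. Sun et al. (2023) replace the usual exact assumptions by bounds on pairwise odds ratios. They write these bounds as moment inequalities and invert the two-step test of Romano, Shaikh and Wolf (2014). Related bounds have since been studied by Dulce Rubio and Kennedy (2024) and Tam (2026).

Theorem 1 of Sun et al. states that the interval has uniform asymptotic coverage. It has three restrictions: 1) the number $n$ of independent contingency tables tends to infinity, although in practice $n=1$; 2) $k$ is fixed and the parameter space is compact; 3) the counts are Poisson and capture probabilities are homogeneous. The authors name heterogeneity as a limitation of their work.

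Several general results bear on the first two restrictions. Chernozhukov, Chetverikov and Kato (2019) and Bai, Santos and Shaikh (2022) justify two-step tests asymptotically when the number $p$ of inequalities grows. Gaussian approximation over rectangles is now known to hold for bounded summands with arbitrary correlations when $\log^3p=o(n)$ (Chernozhukov, Chetverikov, Kato and Koike 2026; arXiv:2612.19649). Lopes and Masini (2026) give related bootstrap bounds. Horowitz and Lee (2019) bound coverage errors in finite samples, and Deng (2020) reduces them by inflating the bootstrap quantile. All these results leave a positive error term. Exact methods that maximize over nuisance parameters have no such term, but are computationally infeasible in general (Sachs, Gabriel and Fay 2024).

In this paper we remove all three restrictions without changing the interval. In their place is one lower bound on expected counts, whose order we show to be optimal.

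The main new ingredient is a dimension-free margin for the two-step test. The test sets aside probability $\beta$ for the failure of its first step, and we show that a fixed part of this allowance is never used. The margin absorbs every approximation error.

We bound the rejection probability only through convex sets, which is what allows heterogeneity. Variance comparisons in this direction are classical (Sandland and Cormack 1984; Liu 1988), but they do not by themselves control a one-sided maximum with estimated moment selection.

## 2 Motivating application

Sun et al. analyze three samples of people who inject drugs in Brussels. For the three pairs of samples, the numbers found in both, in the first only and in the second only are $(51,118,116)$, $(56,113,34)$ and $(40,127,50)$. With all odds ratios in $[1,10]$, their 95% TIB interval is $(436,1310)$.

There is one table, and its subjects surely differ in their contact with treatment centers and shelters. We therefore want a theory in which the information comes from the size of these nine counts and in which units need not be alike.

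## 3 Setting

Label the capture histories $i=0,\dots,2^k-1$, with $0$ for a unit that is never captured. We observe the counts $N_i$ for $i\ge1$, and write $m_i=\mathbb E N_i$. We consider two models.

* **Independent units.** Finitely many units have independent histories. Each unit has its own distribution over the $2^k$ histories, subject to no restriction.
* **Poisson.** The $N_i$ are independent Poisson variables, as in Sun et al.

In both, the population size is $M^*=\sum_{i\ge0}m_i$. In the first model this is the actual number of units. We observe $n\ge1$ independent copies of the table.

For a pair of samples, let $v=(a,b,c)$ be the expected numbers in both, in the first only and in the second only. We take these to be positive. The odds ratio of the pair is $a(M^*-a-b-c)/(bc)$. It describes a unit drawn at random from the population, so it includes any dependence that heterogeneity creates.

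For each of $\omega\ge1$ pairs, the analyst supplies bounds $[\eta,\xi]$ on the odds ratio, with $0\le\eta<\xi\le\infty$. Put

$$\lambda=\min_{\text{restricted pairs}}\min(a,b,c),\qquad L=\log(2\omega).$$

Individual cells of the $2^k$ table may have mean zero.

## 4 Methods

### 4.1 Partial identification

Each finite bound $\psi\in\{\eta,\xi\}$ gives an inequality on a candidate size $M$. Index these by $j=1,\dots,\rho$, where $\rho\le2\omega$, and let $v_j$ be the means of the corresponding pair. Define

$$\mu_j(v)=\pm\{a(M-a-b-c)-\psi bc\},$$

with the plus sign for an upper bound and the minus sign for a lower bound. The identification set of Sun et al. is

$$M_I=\{M\ge0:\ \mu_j(v_j)\le0\text{ for all }j\}.$$

It contains $M^*$ when the bounds are correct.

### 4.2 Dependence-robust interval estimates

#### 4.2.1 Definition and algorithm

For Poisson counts, the moment function of Sun et al. has mean $\mu_j(v)$ and variance

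$$\sigma_j^2(v)=s_j^2(v)+2a^2+ab+ac+\psi^2bc,$$

where

$$s_j^2(v)=a(M-2a-b-c)^2+b(a+\psi c)^2+c(a+\psi b)^2 .$$

Let $\bar v_j$ be the observed average counts, and put $\bar W_j=\mu_j(\bar v_j)$ and $S_j=\sigma_j(\bar v_j)$. The bootstrap draws $n$ Poisson tables whose means are the observed averages. A star marks a bootstrap quantity, and $P^*$ is the bootstrap law given the data. Ratios with zero denominator may be given any value.

Fix $0<\beta<\alpha$. Let $\hat K$ be the $1-\beta$ quantile of $\max_j\sqrt n(\bar W_j-\bar W_j^*)/S_j^*$ under $P^*$. Put

$$\zeta_j=\min\Big(\bar W_j+\frac{S_j\hat K}{\sqrt n},\,0\Big),\qquad T=\max_j\frac{\sqrt n\,\bar W_j}{S_j},\qquad T^*=\max_j\frac{\sqrt n(\bar W_j^*-\bar W_j+\zeta_j)}{S_j^*}.$$

Let $\hat\tau$ be the $1-\alpha+\beta$ quantile of $T^*$ under $P^*$.

**Definition 1** (TIB interval; Sun et al. 2023). The value $M$ is rejected if $T>-\hat K$ and $T>\hat\tau$. The set $CI_{\rm TIB}$ consists of the values that are not rejected.

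We use this Poisson bootstrap in both models.

#### 4.2.2 Coverage under restrictions on pairwise dependence

The first lemma supplies the margin. Part (i) applies when the first-step critical value is large, and part (ii) when it is bounded.

**Lemma 1** (Margin of the two-step test). Let $Z$ be a centered Gaussian vector with variances in $[w^2,1]$, where $w>0$. Let $f(z)=\max_j(d_j+z_j)$ for a fixed vector $d$. Suppose

$$P\{f(Z)>x\}=\alpha_1<\tfrac12,\qquad P\{\min_jZ_j<-K\}=\alpha_2<\tfrac12 .$$

(i) If $K>5\sqrt2$, then $P\{f(\sqrt2Z)>x+K\}\le2(K/5-\sqrt2)^{-2}$.

(ii) Put $D(z)=(-K-\min_jz_j)_+$. If $K\le K_0$, $\alpha_1\ge\alpha_0>0$ and $\alpha_1+\alpha_2<1/2$, then

$$P\{f(Z)+D(Z)>x\}\le\alpha_1+\alpha_2-\kappa_0,$$

where $\kappa_0>0$ depends only on $(\alpha_0,K_0,w)$.

The second lemma handles heterogeneity. It is a one-sided relative of Anderson's (1955) inequality. It follows quickly from Ehrhard's inequality, and we claim no novelty for it.

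**Lemma 2** (Smaller covariance). Let $Z^\circ$ and $Z$ be centered Gaussian with covariances $\Sigma^\circ\preceq\Sigma$. If $\mathcal C$ is closed and convex and $P(Z\in\mathcal C)>1/2$, then $P(Z^\circ\in\mathcal C)\ge P(Z\in\mathcal C)$.

**Theorem 1** (Finite-sample coverage of TIB). Let $0<\beta<\alpha<1/2$ and $\lambda_0>0$. There are constants $C<\infty$ and $\kappa>0$, depending only on $(\alpha,\beta,\lambda_0)$, with the following property. Take any $n\ge1$, any $k$, any restrictions, and any distribution from either model, such that

$$\lambda\ge\lambda_0\qquad\text{and}\qquad n\lambda\ge C\log^3(2\omega).$$

Then

$$\inf_{M\in M_I}P\{M\in CI_{\rm TIB}\}\ \ge\ 1-\alpha+\kappa .$$

The same holds when the quantiles are computed from $B\ge C$ bootstrap replicates.

For a single table we may take $\lambda_0=1$ and $C\ge4$, so that the only condition is $\lambda\ge C\log^3(2\omega)$. Nothing is assumed about $M$, the size of the odds ratio bounds, or the correlations between inequalities.

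Under the compactness assumption of Sun et al., $\lambda$ is bounded below. For $\alpha<1/2$, their theorem is therefore the special case of Poisson counts, fixed $k$ and $n\to\infty$.

A safeguard removes the count condition as well. Let $n=1$ and $\ell=\log(12\omega/\alpha)$. For each pairwise mean, with observed count $X$, form the limits $(\sqrt X\pm\sqrt\ell)_+^2$. Denote these by $a^\pm,b^\pm,c^\pm$, and define

$$CI_{\rm box}=\Big[\max_{\text{pairs}}\Big\{a^-+b^-+c^-+\eta\frac{b^-c^-}{a^+}\Big\},\ \min_{\text{pairs}}\Big\{a^++b^++c^++\xi\frac{b^+c^+}{a^-}\Big\}\Big].$$

**Corollary 1** (No condition on the counts). Report $CI_{\rm TIB}$ if all $3\omega$ observed pairwise counts are at least $2CL^3/\alpha$. Otherwise report $CI_{\rm TIB}\cup CI_{\rm box}$. In either model, the reported set covers each $M\in M_I$ with probability at least $1-\alpha$. It equals $CI_{\rm TIB}$ with probability tending to one as $\lambda/L^3\to\infty$.

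## 5 Necessity of the count condition

The order of the condition in Theorem 1 cannot be lowered. This is so even for Poisson counts, for the bounds used in Brussels, and for pairs of samples that are in fact independent.

**Theorem 2** (Sharpness). Let $0<\beta<\alpha<1/2$ and $p_0>0$. There is $c_0>0$ such that the following holds for all sufficiently large $\omega$. There is a Poisson population with $n=1$ and $\omega$ restricted pairs, each with bounds $[1,10]$ and true odds ratio $1$, for which

$$\lambda\ge c_0\log^3(2\omega)\qquad\text{and}\qquad P\{M^*\in CI_{\rm TIB}\}\le p_0 .$$

The example contains many rare capture histories. The bootstrap never generates a history that was not observed, so it underestimates their contribution to $T$.

## 6 Discussion

The TIB interval needs neither repeated surveys nor homogeneous units. Its coverage is guaranteed once the expected pairwise counts reach the order $\log^3(2\omega)$, and no smaller order suffices.

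Two limitations remain. First, the constant $C$ that comes from our proof is very large, and we have not evaluated it. Theorem 1 therefore does not certify the numerical Brussels interval, whose smallest count is 34. Second, units must be independent of one another. Recruitment chains in respondent-driven sampling can violate this assumption.

# Supplementary Appendix

## A Proofs

Write $|z|$ for the maximum norm and $|z|_1$ for the $\ell_1$ norm. Let $\Phi$ be the standard normal distribution function. In Lemmas 3–5, $C$ denotes absolute constants. We use the following known facts; for (F4)–(F6) see Boucheron, Lugosi and Massart (2013).

* **(F1)** Convolution with a Gaussian law preserves log-concavity (Prékopa 1973).
* **(F2)** If $Z$ is nondegenerate Gaussian and $\mathcal C$ is convex, then $y\mapsto\Phi^{-1}P(Z+y\in\mathcal C)$ is concave (Ehrhard 1983).
* **(F3)** If $Z\in\mathbb R^p$ is Gaussian with variances at least $w^2$, then $\max(d+Z)$ falls in any interval of length $t$ with probability at most $t(\sqrt{2\log p}+2)/w$ (Nazarov's inequality; see Chernozhukov, Chetverikov and Kato 2017).
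* **(F4)** For Gaussian $Z$, $\operatorname{Var}\max(d+Z)\le\max_j\operatorname{Var}Z_j$.
* **(F5)** If $\Psi$ is a function of independent variables and $\Psi_u$ does not involve the $u$th, then $\operatorname{Var}\Psi\le\sum_u\mathbb E(\Psi-\Psi_u)^2$.
* **(F6)** Let $X$ be Poisson or a sum of independent indicators, with mean $m$. Then $P(|X-m|>r\sqrt m)\le2e^{-r^2/3}$ for $r\le\sqrt m$. Also $P(|\sqrt X-\sqrt m|>r)\le2e^{-r^2}$ for all $r>0$. These follow from the Bernstein and Chernoff bounds, using $x\log(x/m)-x+m\ge(\sqrt x-\sqrt m)^2$.

A Poisson table is the limit in total variation of tables with the same means, formed from $N\to\infty$ independent units with $P(\text{history }i)=m_i/N$ for $i\ge1$.

### A.1 Lemma 1

By (F4) and Chebyshev's inequality, $\mathbb Ef(Z)\le x+\sqrt2$. By symmetry, also $\mathbb E\max Z\le K+\sqrt2$. Hence, for $t>\sqrt2$,

$$P\{f(Z)>x+t\}\le(t-\sqrt2)^{-2},\qquad P\{\max Z>K+t\}\le(t-\sqrt2)^{-2}.\tag{1}$$

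Note that $K>0$, because $\alpha_2<1/2$.

**Part (i).** We have $f(\sqrt2Z)\le f(Z)+(\sqrt2-1)\max Z$. So $f(\sqrt2Z)>x+K$ forces $f(Z)>x+K/2$ or $\max Z>6K/5$. Now apply (1).

**Part (ii).** Put $E_1=\{f(Z)>x\}$ and $E_2=\{\min Z<-K\}$. The event to be bounded lies in $E_1\cup E_2$. Number the coordinates so that $d_1=\max_jd_j$. Since $f(Z)\le d_1+\max Z$, (1) gives

$$x-d_1\le K_1:=K_0+\sqrt2+\alpha_0^{-1/2}.$$

Suppose first that some $Z_l$ has correlation at most $1/2$ with $Z_1$. Then $E_1\cap E_2$ contains $\{Z_1>K_1,\ Z_l<-K_0\}$. For standard normal variables $G,G'$, the probability $P(G>K_1/w,\ G'<-K_0/w)$ is positive and continuous in their correlation on $[-1,1/2]$. Its minimum over that range is a lower bound for $P(E_1\cap E_2)$, which proves the claim in this case.

Otherwise every coordinate has correlation above $1/2$ with $Z_1$. Write $Z=G\nu+R$, where $G$ is $Z_1$ standardized and $R$ is independent of $G$. Then $R_1=0$, $\nu_1\ge w$, and $w/2\le\nu_j\le1$ for all $j$.

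Given $R$, both $f(Z)$ and $\min Z$ increase in $G$ with slopes in $[w/2,1]$. Thus $E_1=\{G>G_+\}$ and $E_2=\{G<G_-\}$, where $G_\pm$ are functions of $R$. From $R_1=0$ we get $G_-\ge-K_0/w$.

Since $P(G_-\le G\le G_+)>1/2$, the conditional probability of this event given $R$ is at least $1/4$ with probability at least $1/3$. For such $R$ we have $G_+-G_->1/2$ and $G_-\le1$. If moreover $G_--w/4\le G<G_-$, then

$$D(Z)\le w/4\qquad\text{and}\qquad f(Z)\le x-w/4 .$$

This event lies in $E_2$ and is disjoint from $\{f(Z)+D(Z)>x\}$. Its probability is at least $w/12$ times the minimum of the normal density on $[-K_0/w-1,\,1]$. ∎

### A.2 Lemma 2

Work in the range of $\Sigma$. It suffices to treat the covariances $(1-t)\Sigma^\circ+t\Sigma$ for $t>0$ and then let $t\downarrow0$, because $\mathcal C$ is closed. So assume that $Z^\circ$ is nondegenerate and that $\mathcal C$ is not the whole space.

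Write $Z=Z^\circ+W$ with $W$ Gaussian and independent of $Z^\circ$. By (F2), the function $\phi(y)=\Phi^{-1}P(Z^\circ+y\in\mathcal C)$ is finite and concave. Hence $\phi(y)\le\phi(0)+e\cdot y$ for some vector $e$, and

$$\tfrac12<P(Z\in\mathcal C)=\mathbb E\,\Phi(\phi(W))\le\Phi\Big(\phi(0)\big/\sqrt{1+\operatorname{Var}(e\cdot W)}\Big).$$

It follows that $\phi(0)>0$, so the right side is at most $\Phi(\phi(0))=P(Z^\circ\in\mathcal C)$. ∎

### A.3 Lemma 3

Lemma 3 linearizes a moment function uniformly in $M$ and $\psi$. This uniformity replaces compactness. We drop the index $j$.

**Lemma 3** (Linearization). Let the entries of $v$ be at least $\lambda$, and put $\delta=(n\lambda)^{-1/2}$. Suppose $|v'_l-v_l|\le r\sqrt{v_l/n}$ for $l=1,2,3$, where $r\delta\le1/2$. Then

$$\sqrt n\,|\nabla\mu(v)\cdot(v'-v)|\le\sqrt3\,r\,\sigma(v),$$

$$\sqrt n\,|\mu(v')-\mu(v)-\nabla\mu(v)\cdot(v'-v)|\le4r^2\delta\,\sigma(v),$$

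$$|\sigma(v')/\sigma(v)-1|\le Cr\delta,\qquad 1\le\sigma^2(v)/s^2(v)\le1+5/\lambda .$$

*Proof.* We have $s^2=\sum_lv_l(\partial_l\mu)^2$, so the first bound is Cauchy–Schwarz. Also $s$ is at least each of $a\sqrt b$, $a\sqrt c$ and $\psi c\sqrt b$. Therefore

$$\max\{a,\ \sqrt{ab},\ \sqrt{ac},\ \psi\sqrt{bc}\}\le s/\sqrt\lambda .\tag{2}$$

This gives the last bound. With $y=v'-v$, the Taylor remainder is $\mp(y_1^2+y_1y_2+y_1y_3+\psi y_2y_3)$, so (2) also gives the second.

Finally, $\sigma(v)$ is the Euclidean norm of

$$\big(\sqrt a\,(M-2a-b-c),\ \sqrt b\,(a+\psi c),\ \sqrt c\,(a+\psi b),\ \sqrt2\,a,\ \sqrt{ab},\ \sqrt{ac},\ \psi\sqrt{bc}\big).$$

Each of $a,b,c$ changes by a fraction at most $r\delta$. So each of the last six entries changes by a fraction at most $Cr\delta$. The first entry changes by at most

$$Cr\delta\,s+Crn^{-1/2}(a+\sqrt{ab}+\sqrt{ac})\le Cr\delta\,s,$$

again by (2). ∎

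### A.4 Lemma 4

Lemma 4 is a counterpart, for expectations, of the sharp Gaussian approximations cited in the Introduction, and we make no claim of priority for it. We prove it because heterogeneity can make variances vanish. The proof uses Lindeberg's method with a smoothed maximum, as in Chatterjee (2005), together with offsets that adapt to the partial sums.

**Lemma 4** (Expected maxima). Let $X_1,\dots,X_N\in\mathbb R^p$ be independent and centered, with $|X_u|\le\delta$. Let $Z$ be centered Gaussian with the covariance of their sum. For every $d\in\mathbb R^p$,

$$\Big|\mathbb E\max\Big(d+\sum_uX_u\Big)-\mathbb E\max(d+Z)\Big|\le C\delta\log p .$$

*Proof.* Take $\delta=1$. Let $\theta\ge16$ be a constant to be chosen; the constants $C$ do not depend on it. Put $F(y)=\theta\log\sum_je^{y_j/\theta}$, so that $\max y\le F(y)\le\max y+\theta\log p$. Let $G_u$ be independent centered Gaussian vectors with the covariances of the $X_u$, and put

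$$U_u(y)=\mathbb EF\Big(y+\sum_{u'>u}G_{u'}\Big).$$

Fix $u\ge1$, and write $X,G,U$ for $X_u,G_u,U_u$. For $0\le s\le1$, put $\pi^s(y)=\mathbb E\nabla U(y+\sqrt sG)$, and write $\pi=\pi^0$.

Each $\pi^s$ is a Gaussian average of translates of $\nabla F$. It is therefore a probability vector, its entries are log-concave by (F1), and

$$\pi_j^s(y+z)\le e^{2|z|/\theta}\pi_j^s(y),\qquad|D^2\pi_j^s[z,z]|\le4|z|^2\pi_j^s/\theta^2 .$$

Since $\partial_s\pi^s=\frac12\mathbb E D^2\pi^s[X,X]$, it follows that $1/2\le\pi_j^s/\pi_j\le2$.

Fix $y$, and write $\pi_j$ for $\pi_j(y)$. Define

$$v_j(z)=\nabla\log\pi_j(y)\cdot z,\qquad I(z)=\sum_j\pi_jv_j(z)^2,\qquad\bar I=\mathbb EI(X).$$

Then $|v_j(z)|\le2|z|/\theta$ and $\sum_j\pi_jv_j(z)=0$.

Let $R(z)=\pi(y+z)-\pi(y)-D\pi(y)z$. Log-concavity gives $R_j(z)\le\pi_j(e^{v_j(z)}-1-v_j(z))$. The $R_j$ sum to zero, so

$$|R(z)|_1\le2\sum_j\pi_j\big(e^{v_j(z)}-1-v_j(z)\big).$$

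The variable $v_j(G)$ is normal with variance $\mathbb Ev_j(X)^2\le1/64$. Hence, for $|z|\le1$,

$$|R(z)|_1\le2I(z),\qquad\mathbb E|R(z+\sqrt sG)|_1\le C\{I(z)+\bar I\}.\tag{3}$$

*Step 1: one replacement.* We claim that

$$|\mathbb EU(y+X)-U_{u-1}(y)|\le C\bar I .\tag{4}$$

The second-order Taylor remainder of $U$ is $\int_0^1z\cdot R(tz)\,dt$. So by (3), $\mathbb EU(y+X)-U(y)$ is within $C\bar I$ of $\frac12\mathbb E[X\cdot D\pi(y)X]$. On the other hand,

$$U_{u-1}(y)-U(y)=\tfrac12\int_0^1\mathbb E[X\cdot D\pi^s(y)X]\,ds .$$

It therefore suffices to show that $|D\pi^s(y)z-D\pi(y)z|_1\le C\{I(z)+\bar I\}$ for $|z|\le1$.

Put $\Delta_j=\pi_j^s(y+z)-\pi_j^s(y)=\pi_jv_j(z)+e_j$. Then $|e_j|\le C\pi_j$, and $|e|_1\le C\{I(z)+\bar I\}$ by (3). Log-concavity gives

$$D\pi_j^s(y)z\ \ge\ \pi_j^s(y)\log\frac{\pi_j^s(y+z)}{\pi_j^s(y)}\ \ge\ \Delta_j-\frac{\Delta_j^2}{\pi_j^s(y+z)} .$$

The entries of $D\pi^s(y)z$ and of $\Delta$ both sum to zero. Hence

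$$|D\pi^s(y)z-\Delta|_1\le C\sum_j\Delta_j^2/\pi_j\le C\{I(z)+|e|_1\}.$$

This proves (4).

*Step 2: upper bound.* Define $V_u(x)=\min_qU_u(x-\theta\log q)$, where $q$ ranges over probability vectors. The objective tends to infinity at the boundary of the simplex, so the minimum is attained in the interior.

Let $q$ attain $V_{u-1}(x)$, and take $y=x-\theta\log q$. The Lagrange condition gives $q=\nabla U_{u-1}(y)=\pi^1(y)$, so $q_j\le2\pi_j$. Write $v_j=v_j(X)$, and put

$$A=\sum_jq_je^{v_j/8},\qquad q'_j=q_je^{v_j/8}/A .$$

Using $\mathbb Ev_j=0$ for the first bound and (3) for the second,

$$\mathbb E\log A\le\bar I/32,\qquad\sum_j\pi_j(y+X)v_j\ge\tfrac34I(X).\tag{5}$$

Use $q'$ as a candidate in $V_u(x+X)$. By Jensen's inequality,

$$V_u(x+X)\le U(y+X)+\theta\log\sum_j\pi_j(y+X)e^{-v_j/8}+\theta\log A .$$

By (5) and $\pi_j(y+X)\le2\pi_j$, the middle term is at most $-\theta I(X)/16$. Together with (4), this gives

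$$\mathbb EV_u(x+X)\le V_{u-1}(x)+(C-\theta/32)\bar I\le V_{u-1}(x),$$

once $\theta$ is a large enough absolute constant. Now iterate over $u$. Since $V_N(x)\ge\max x$ and $V_0(d)\le\mathbb E\max(d+Z)+2\theta\log p$, the upper bound follows.

*Step 3: lower bound.* Now define $V_u(x)=\max_qU_u(x+\theta\log q)$ over the closed simplex, on which the objective is continuous. Let $q$ attain $V_{u-1}(x)$. Delete the coordinates where $q_j=0$, and take $y=x+\theta\log q$.

For the remaining coordinates, again $q=\pi^1(y)$, so (4) and (5) hold. With the same $q'$, convexity of $U$ gives

$$V_u(x+X)\ge U(y+X)+\frac\theta8\sum_j\pi_j(y+X)v_j-\theta\log A .$$

Hence $\mathbb EV_u(x+X)\ge V_{u-1}(x)+(\theta/16-C)\bar I\ge V_{u-1}(x)$. Finally, $V_N(x)=\max x$ and $V_0(d)\ge\mathbb E\max(d+Z)-\theta\log p$. ∎

By binomial approximation, Lemma 4 also covers sums of independent centered Poisson variables multiplied by fixed vectors of norm at most $\delta$.

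### A.5 Lemma 5

Lemma 5 turns Lemma 4 into statements about the data and the bootstrap. Let $h_u\in\mathbb R^p$ be independent random vectors with $|h_u|\le\delta$; these are the data. Let $P_u$ be independent Poisson(1) variables, independent of the data. Put

$$Y=\sum_u(h_u-\mathbb Eh_u),\qquad Y^*=\sum_u(P_u-1)h_u,\qquad\Sigma=\sum_u\mathbb Eh_uh_u^\top .$$

Let $Z\sim N(0,\Sigma)$ and $Z^\circ\sim N(0,\operatorname{Cov}Y)$ be independent. Note that $\operatorname{Cov}Y\preceq\Sigma$.

**Lemma 5** (Tail comparison). Let $d\in\mathbb R^p$, $\varepsilon>0$ and $L_p=\log(2p)$.

(i) Let $(W,W')$ be one of the pairs $(Y,Z^\circ)$, $(Y^*,Z)$, $(Y^*-Y,\,Z-Z^\circ)$, in either order. Then, unconditionally,

$$P\{\max(d+W)>\varepsilon\}\le P\{\max(d+W')>0\}+C\delta L_p/\varepsilon .$$

(ii) If all $\Sigma_{jj}\le1$, there is a function $\Omega\ge0$ of the data such that

$$P^*\{\max(d+Y^*)>0\}\ge P\{\max(d+Z)>\varepsilon\}-\Omega/\varepsilon,\qquad\mathbb E\Omega\le C\{\delta L_p+(\delta\sqrt{L_p})^{1/2}\}.$$

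*Proof.* We first show that, for each pair,

$$|\mathbb E\{\max(d+W)\}_+-\mathbb E\{\max(d+W')\}_+|\le C\delta L_p .\tag{6}$$

A positive part is a maximum with one extra zero coordinate. So for the first pair, (6) is Lemma 4.

For the other pairs, condition on the data. Let $e_u$ be independent random signs. Then $Y^*$ and $\sum_ue_uh_u$ have the same conditional covariance. Applying Lemma 4 to each, we may replace the first by the second at a cost $C\delta L_p$. Now apply Lemma 4 unconditionally to the summands $e_uh_u$, or to $e_uh_u-h_u+\mathbb Eh_u$. This proves (6).

Part (i) follows from (6) and

$$1\{t>\varepsilon\}\le\frac{t_+-(t-\varepsilon)_+}{\varepsilon}\le1\{t>0\}.$$

By the same inequalities, for (ii) it suffices to bound the variance of $\Psi=\mathbb E^*\{\max(d+Y^*)\}_+$ for each $d$. We use the self-bounding argument for conditional Rademacher averages (Boucheron et al. 2013).

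Let $\Psi_u$ be $\Psi$ with unit $u$ omitted. Jensen's inequality and $\mathbb E|P_u-1|\le1$ give $0\le\Psi-\Psi_u\le\delta$. Let $J$ be the maximizing coordinate, possibly the extra one. Then $\Psi-\Psi_u\le\mathbb E^*[(P_u-1)h_{uJ}]$, so

$$\sum_u(\Psi-\Psi_u)\le\mathbb E^*(\max Y^*)_+ .$$

By (F5) and (6), $\operatorname{Var}\Psi\le C\delta(\sqrt{L_p}+\delta L_p)$. ∎

Inequality (6) passes to the Poisson limit. So part (i) also holds in the Poisson model, where $Z^\circ$ has covariance $\Sigma$.

### A.6 Theorem 1

It suffices to treat independent units, since the bound passes to limits in total variation. Pool the units of the $n$ tables and fix $M\in M_I$. Put

$$\delta=(n\lambda)^{-1/2},\qquad w=(1+5/\lambda_0)^{-1/2},\qquad K_0=5(\sqrt2+6/\beta).$$

Let $\kappa_0$ be the constant of Lemma 1(ii) for $(\alpha-\beta,K_0,w)$. Choose $\gamma>0$ so that

$$\gamma<\beta/16,\qquad\alpha+8\gamma<1/2,\qquad(13+4/\beta)\gamma\le\kappa:=\tfrac12\min(\beta/4,\kappa_0).$$

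Put $\varepsilon=\gamma w/(40\sqrt L)$. By (F3), moving a threshold by $10\varepsilon$ changes the tail probability of the Gaussian maxima below by at most $\gamma$.

Let $A$ denote constants depending only on $(\alpha,\beta,\lambda_0)$. The hypothesis says that $\delta L^{3/2}\le C^{-1/2}$. So, for $C$ large enough, we have $A\delta L\le\gamma^2\varepsilon$ and $A(\delta\sqrt L)^{1/2}\le\gamma^2\varepsilon$ for each of the finitely many $A$ that occur.

**Step 1: linearization.** Write $\sigma_j=\sigma_j(v_j)$, and put

$$d_j=\sqrt n\,\mu_j(v_j)/\sigma_j\le0,\qquad f(z)=\max_j(d_j+z_j).$$

Set $h_{uj}=\partial_l\mu_j(v_j)/(\sqrt n\,\sigma_j)$ if unit $u$ falls in the $l$th of the three cells of that pair, and $h_{uj}=0$ otherwise. Then $|h_u|\le\delta$, and $\Sigma_{jj}=s_j^2/\sigma_j^2\in[w^2,1]$ by Lemma 3. The bootstrap amounts to counting unit $u$ exactly $P_u$ times. In the notation of Lemma 5,

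$$Y_j=\sqrt n\,\nabla\mu_j(v_j)\cdot(\bar v_j-v_j)/\sigma_j,\qquad Y_j^*=\sqrt n\,\nabla\mu_j(v_j)\cdot(\bar v_j^*-\bar v_j)/\sigma_j .$$

Call the data *regular* if each of the $3\omega$ pooled pairwise counts is within $A\sqrt{Lm}$ of its mean $m$. Define a regular bootstrap sample in the same way, using conditional means. By (F6), we can choose $A$ so that the data are regular with probability at least $1-\gamma$ and, given regular data, so is the bootstrap sample.

When both are regular, Lemma 3 gives, for all $j$,

$$|Y_j|,\ |Y_j^*|\le A\sqrt L,\qquad|S_j/\sigma_j-1|,\ |S_j^*/\sigma_j-1|\le A\delta\sqrt L,$$

$$|\sqrt n\,\bar W_j/\sigma_j-d_j-Y_j|\le A\delta L,\qquad|\sqrt n(\bar W_j^*-\bar W_j)/\sigma_j-Y_j^*|\le A\delta L .$$

In particular, $|\hat K|\le A\sqrt L$ and $T\le A\sqrt L$ for regular data. Rejection requires $T>-\hat K$, and so $|T|\le A\sqrt L$. Looking at the coordinate that attains $T$, we find that for regular data

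$$\text{rejection implies}\quad T\le f(Y)+2\varepsilon\quad\text{and}\quad\max_jd_j\ge-A\sqrt L .\tag{7}$$

If the last inequality fails, the rejection probability is at most $\gamma\le\alpha-\kappa$. So assume that it holds.

**Step 2: the bootstrap quantiles.** Define $K$ and $x$ by

$$P\{\min Z<-K\}=\beta+4\gamma,\qquad P\{f(Z)>x\}=\alpha_1:=\begin{cases}\alpha-\beta/2,&K>K_0,\\ \alpha-\beta+4\gamma,&K\le K_0.\end{cases}$$

Both are deterministic, and $|K|,|x|\le A\sqrt L$. Call the data *good* if they are regular and

$$P^*\{\max(-Y^*)>K+4\varepsilon\}\ge\beta+2\gamma,\qquad P^*\{f(Y^*)>x+9\varepsilon\}\ge\alpha_1-2\gamma .\tag{8}$$

By Lemma 5(ii), Markov's inequality and (F3), the data are good with probability at least $1-3\gamma$.

For good data, the first-step statistic exceeds $K+3\varepsilon$ with $P^*$-probability at least $\beta+\gamma$. Thus $\hat K\ge K+3\varepsilon$, and

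$$\sqrt n\,\zeta_j/\sigma_j\ \ge\ \min(d_j+Y_j+K,\,0)\ \ge\ d_j-(-K-Y_j)_+ .$$

Consequently, for a regular bootstrap sample and $|t|\le A\sqrt L$,

$$\max_j\{d_j+Y_j^*-(-K-Y_j)_+\}>t\quad\Longrightarrow\quad T^*>t-2\varepsilon .\tag{9}$$

**Step 3: the case $K\le K_0$.** Let $D$ be as in Lemma 1. By (8) and (9), good data satisfy

$$P^*\{T^*>x+7\varepsilon-D(Y)\}\ge\alpha-\beta+\gamma .$$

So $\hat\tau\ge x+7\varepsilon-D(Y)$. By (7), rejection then implies $f(Y)+D(Y)>x+\varepsilon$.

The function $f+D$ is the maximum of the $\rho+\rho^2$ affine functions $d_j+z_j$ and $d_j+z_j-z_l-K$. We may therefore apply Lemma 5(i) to these coordinates, and Lemma 2 to the convex set $\{f+D\le x\}$. With Lemma 1(ii), this gives

$$\begin{aligned}P\{f(Y)+D(Y)>x+\varepsilon\}&\le P\{f(Z^\circ)+D(Z^\circ)>x\}+\gamma\\&\le P\{f(Z)+D(Z)>x\}+\gamma\ \le\ \alpha+9\gamma-\kappa_0 .\end{aligned}$$

The rejection probability is at most $\alpha+12\gamma-\kappa_0\le\alpha-\kappa$.

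**Step 4: the case $K>K_0$.** Let $E=\{f(Y^*-Y)>x+K+\varepsilon\}$. The covariance of $Z-Z^\circ$ is at most $2\Sigma$. So Lemmas 5(i), 2 and 1(i) give

$$P(E)\le P\{f(\sqrt2Z)>x+K\}+\gamma\le\beta^2/16+\gamma .$$

By Markov's inequality, $P^*(E)<\beta/4$ except with probability $\beta/4+4\gamma/\beta$.

Outside $E$, every $j$ with $d_j+Y_j^*>x+9\varepsilon$ has $Y_j\ge-K$. Thus, for good data with $P^*(E)<\beta/4$, (8) and (9) give

$$P^*\{T^*>x+7\varepsilon\}\ge\alpha_1-3\gamma-\beta/4>\alpha-\beta+\gamma .$$

Then $\hat\tau\ge x+7\varepsilon$, and rejection implies $f(Y)>x+\varepsilon$. By Lemmas 5(i) and 2, this event has probability at most $\alpha_1+\gamma$. In total, the rejection probability is at most

$$\alpha-\beta/4+(4+4/\beta)\gamma\le\alpha-\kappa .$$

**Step 5: finitely many replicates.** The argument uses $P^*$ only through four events: regularity, the two events in (8), and $E$. With $B\ge16/\gamma^3$ replicates, Chebyshev's inequality shows that all four frequencies are within $\gamma/4$ of their $P^*$-probabilities, except with probability $\gamma$. Each quantile comparison above has $\gamma$ to spare, and so do the two final bounds. ∎

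### A.7 Corollary 1

If $\lambda\ge CL^3$, the reported set contains $CI_{\rm TIB}$, and Theorem 1 applies.

Otherwise some pairwise count has mean below $CL^3$. By Markov's inequality, $CI_{\rm box}$ is then included with probability at least $1-\alpha/2$. By (F6), all $3\omega$ means lie within their limits except with probability $6\omega e^{-\ell}=\alpha/2$. On that event $M_I\subseteq CI_{\rm box}$, because each $M\in M_I$ satisfies, for every pair,

$$a+b+c+\eta\,bc/a\ \le\ M\ \le\ a+b+c+\xi\,bc/a .$$

The last assertion follows from (F6) and a union bound. ∎

### A.8 Theorem 2

**Construction.** Let $R$ be a large integer. Put

$$q=\Big\lfloor\frac{\log_2\omega}{R+1}\Big\rfloor,\qquad\lambda=q^3,\qquad\lambda'=\lambda-Rq/8 .$$

The observable population consists of groups with independent Poisson sizes:

* $2^q$ large groups, of sizes $N_i$ with mean $\lambda'$;
* $2Rq$ small groups, of sizes $N_{lt}$ with mean $1/8$, where $l\le Rq$ and $t\in\{0,1\}$;
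* two bulk groups, each with mean $b\ge\lambda$.

For every $i$ and every $(t_1,\dots,t_{Rq})\in\{0,1\}^{Rq}$, create a new pair of samples. Both samples contain large group $i$ and the small groups $(l,t_l)$. The first also contains one bulk group, and the second contains the other. Add copies of these pairs until there are $\omega$ of them.

Every pair has means $(\lambda,b,b)$. Take $M^*=(\lambda+b)^2/\lambda$. Then every odds ratio equals $1$, and $m_0>0$ when $b$ is large. Also $\lambda\ge c_0L^3$, with $c_0$ depending only on $R$.

Fix a small $\gamma>0$. Below, $A$ denotes constants that depend on $\gamma$ but not on $R$ or $q$. We choose $R$ large, then $q$ large, then $b$ large. We use a fixed number of events, each of probability at least $1-\gamma$ under the joint law of the data and the bootstrap.

**Linearization.** All pairwise counts and their bootstrap versions are within $A\sqrt{qm}$ of their true means $m$. This follows from (F6) and a union bound for the large groups, from Markov's inequality for the total size of the small groups, and from Chebyshev's inequality for the bulk groups. Hence Lemma 3 applies with $r=A\sqrt q$, and the linearization errors are at most $Aq^{-1/2}$.

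As $b\to\infty$ we have $\sigma_j\sim b^2/\sqrt\lambda$, and the bulk contribution to $Y_j$ and $Y_j^*$ tends to zero in probability. The coefficient of the overlap count tends to $-\lambda^{-1/2}$ for lower bounds and to $\lambda^{-1/2}$ for upper bounds. Lower bounds have $d_j=0$, and upper bounds have $d_j\to-9\sqrt\lambda$.

Let $T_-^*$ be the part of the maximum $T^*$ that comes from the lower bounds. Since $\zeta_j\le0$,

$$\sqrt\lambda\,T\ \ge\ \max_i(\lambda'-N_i)+\sum_l\max_t(\tfrac18-N_{lt})-Aq,$$

$$\sqrt\lambda\,T_-^*\ \le\ \max_i(N_i-N_i^*)+\sum_l\max_t(N_{lt}-N_{lt}^*)+Aq .$$

**The large groups.** Let $z_q$ be the median of the maximum of $2^q$ independent standard normal variables. By the classical Gumbel limit, $\sqrt q$ times the deviation of this maximum from $z_q$ is tight. Apply Lemma 5(i) with $\delta=\lambda'^{-1/2}$ and $\varepsilon=Aq^{-1/2}$. We obtain

$$\max_i(\lambda'-N_i)\ge z_q\sqrt{\lambda'}-Aq,\qquad\max_i(N_i-N_i^*)\le z_q\sqrt{\lambda'}+Aq .$$

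**The small groups.** Each sum over $l$ has $Rq$ independent and identically distributed terms of finite variance. Since $\min(N_{l0},N_{l1})\le N_{l0}N_{l1}$, the terms of the first sum have mean

$$e_1\ge\tfrac18-\tfrac1{64}.$$

Since $\max(x,y)\le(x+y)/2+(|x|+|y|)/2$ and $\mathbb E|P_u-1|=2/e$, the terms of the second sum have mean

$$0\le e_2\le\mathbb E|N_{l0}-N_{l0}^*|\le\tfrac18\cdot\tfrac2e .$$

Thus $e_1-e_2>1/60$. The fluctuations of both sums are $o_P(q)$. For $R$ large in terms of $A$, it follows that

$$T_-^*<t<T,\qquad\text{where }t=\lambda^{-1/2}\big\{z_q\sqrt{\lambda'}+Rq(e_2+\tfrac1{120})\big\}.$$

Note that $t\to\infty$ as $q\to\infty$.

**Conclusion.** Let $\beta_0=\min(\beta,\alpha-\beta)$. By Markov's inequality, except with probability $O(\gamma/\beta_0)$, the data are such that all the events above hold together with $P^*$-probability greater than $1-\beta_0$. Fix such data.

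On these events the first-step statistic lies in $[-Aq^{-1/2},\,A\sqrt q\,]$. The lower limit holds because each overlap count enters with both signs. So $\hat K$ lies in the same interval, and $T>-\hat K$.

For the upper bounds, $\zeta_j/\sigma_j\le-8\sqrt\lambda$, so their terms in $T^*$ are negative on these events. Therefore $\hat\tau\le t<T$, and $M^*$ is rejected. Choosing $\gamma$ small enough proves the theorem. ∎
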